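\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\A}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large A short proof of the two-term trace asymptotics for $2D$-magnetic operators}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Cornean, Fournais, Frank and Helffer on the two-term semi-classical asymptotics of $\Tr f(h^{-1}(-ih\nabla-\A)^2)$ on a planar domain with Dirichlet boundary conditions. The hypotheses and the conclusion are unchanged.

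The proof applies dominated convergence to the local density of states. The majorant comes from Duhamel's formula for one explicit Gaussian, and the pointwise limit is read off from the Feynman--Kac--It\^o formula. No partition of unity, resolvent estimate or trace norm estimate is needed.
\end{abstract}

\tableofcontents

\section{Introduction and the main result}

\subsection{The setting and the trace formula}

Let $\Omega\subset\R^2$ be a bounded domain and let $\A$ be a real vector field on $\overline\Omega$. We denote by
$$
L_h=(-ih\nabla-\A)^2,\qquad h>0,
$$
the Dirichlet realization in $L^2(\Omega)$, and we suppose that the magnetic field $B:=\curl\A$ satisfies
\begin{equation}\label{eq:bpos}
\inf_{\Omega}B>0\,.
\end{equation}
Cornean, Fournais, Frank and Helffer \cite{CFFH} proved that, for Schwartz functions $f$,
\begin{equation}\label{eq:asymp}
\Tr f(h^{-1}L_h)=h^{-1}\left(C_0(f)+h^{1/2}C_1(f)+o(h^{1/2})\right)\qquad\text{as }h\to0\,.
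\end{equation}
For constant $B$ this justifies the formulas of Kunz \cite{Ku} for the surface corrections to the pressure and the density of a Fermi gas. Our purpose is to give a simpler proof of \eqref{eq:asymp}.

The first coefficient is a sum over the local Landau levels,
\begin{equation}\label{eq:c0}
C_0(f):=\int_\Omega\rho^{\rm bulk}(B(\x),f)\,d\x\,,\qquad
\rho^{\rm bulk}(b,f):=\frac b{2\pi}\sum_{k=1}^\infty f((2k-1)b)\,.
\end{equation}
The second one involves the operators
$$
T_\xi:=-\frac{d^2}{dt^2}+(t+\xi)^2\quad\text{in }L^2(\R_+)\,,\qquad\xi\in\R\,,
$$
with a Dirichlet condition at $t=0$. Let $e_1(\xi)<e_2(\xi)<\dots$ be the eigenvalues of $T_\xi$, and let $\psi_k(\cdot,\xi)$ be real normalized eigenfunctions. For $b>0$ we set
$$
m_k(t,b,f):=\int_\R f(be_k(\xi))\,\psi_k(t,\xi)^2\,d\xi-f((2k-1)b)\,,\qquad
s_k(b,f):=\int_0^\infty m_k(t,b,f)\,dt\,,
$$
and, with $d\sigma$ denoting arc length,
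\begin{equation}\label{eq:c1}
C_1(f):=\frac1{2\pi}\sum_{k=1}^\infty\int_{\partial\Omega}s_k(B(\x),f)\sqrt{B(\x)}\,d\sigma(\x)\,.
\end{equation}
The next lemma shows that this expression converges and that the sum may be taken under the integrals.

\begin{lemma}\label{lem:model}
Let $f$ be a Schwartz function on $[0,\infty)$ and let $I\subset(0,\infty)$ be compact. There is a constant $C$ such that
$$
\int_0^\infty|m_k(t,b,f)|\,dt\le Ck^{-2}\qquad\text{for all }k\ge1,\ b\in I\,.
$$
\end{lemma}

The result to be proved is \cite[Theorem 1.2]{CFFH}:

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\R^2$ is a bounded, connected domain whose boundary consists of finitely many disjoint, regular, simple, closed $C^2$-curves, and that $\A\in C^3(\overline\Omega,\R^2)$ satisfies \eqref{eq:bpos}. Then \eqref{eq:asymp} holds for every Schwartz function $f$ on $[0,\infty)$, with the coefficients \eqref{eq:c0} and \eqref{eq:c1}.
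\end{theorem}

The only earlier proof that we know of is the one in \cite{CFFH}. It divides the boundary layer into many small pieces and glues the corresponding resolvents together. Model operators on the plane, the half-plane and perturbed half-planes are then compared through the Helffer--Sj\"ostrand formula, which requires Combes--Thomas estimates, trace norm bounds and pointwise bounds on Green's functions.

We avoid all of these steps by working at one point at a time. At distance $h^{1/2}\ell$ from the boundary, the local density of states differs from $\rho^{\rm bulk}$ by at most $C(1+\ell)^{-2}$. This bound is integrable in $\ell$, so near the boundary it suffices to identify a limit, with no error estimate. In exchange we obtain no rate of convergence. The theorem asserts none, but the proof in \cite{CFFH} gives $O(h^{5/8})$ in place of $o(h^{1/2})$.

Several of the ideas have earlier sources. The transversal gauge, and the cancellation of the first order term by parity, are used for resolvents on the whole plane in \cite[Section 2]{CFFH}. What shortens this step here is that the perturbation acts on radial functions as a multiplication operator, so that $L^2$ norms of a Gaussian suffice. Replacing the domain by a half-plane in a Brownian integral goes back to Kac \cite{Ka}; for constant magnetic fields see \cite{Ku} and Macris, Martin and Pul\'e \cite{MMP}. Without a magnetic field, Frank and Larson \cite{FL} derive two-term asymptotics for Riesz means from pointwise bounds and heat trace asymptotics, a strategy related to ours. Expressing functions of an operator through its heat kernel at complex times is a standard device for spectral multipliers, see e.g.\ \cite{DOS}. For smooth fields on manifolds without boundary, complete expansions of the local density are given by Kordyukov \cite{Ko}.

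\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:heat} introduces the local density of states and expresses it through the heat kernel. It also states the Feynman--Kac--It\^o formula, which is the only result we quote apart from textbook facts.
\item Section \ref{sec:bulk} proves the majorant, Corollary \ref{cor:bulk}.
\item Section \ref{sec:bdry} finds the pointwise limit near the boundary, Proposition \ref{prop:bdry}.
\item Section \ref{sec:proof} combines the two to prove Theorem \ref{thm:main}.
\item Appendix \ref{app} proves Lemma \ref{lem:model}.
\end{itemize}

\section{Local densities and heat kernels}\label{sec:heat}

From now on $0<h\le1$, and scalar products are antilinear in the first argument. We extend $f$ to a Schwartz function on $\R$ and, by Whitney's theorem, $\A$ to a compactly supported $C^3$ field on $\R^2$. Then $B$ and its derivatives up to order two are bounded on $\R^2$. The sign of $B$ outside $\overline\Omega$ plays no role. We write
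$$
\C_+:=\{z\in\C:\ \Re z>0\}\,,\qquad M(z):=|z|+(\Re z)^{-1}\ge2\,.
$$

\subsection{Scaling and choice of gauge}

Let $(\Phi_j)$ be an orthonormal basis of eigenfunctions of $h^{-1}L_h$, with eigenvalues $\lambda_j\ge0$. By elliptic regularity the $\Phi_j$ are continuous in $\Omega$. For $\x\in\Omega$ and $z\in\C_+$ we define
$$
\rho_h(\x,f):=h\sum_jf(\lambda_j)|\Phi_j(\x)|^2\,,\qquad
K_h(\x,z):=h\sum_je^{-z\lambda_j}|\Phi_j(\x)|^2\,.
$$
Given $\x$ and $h$, put $U:=h^{-1/2}(\Omega-\x)$, $\y^\perp:=(-y_2,y_1)$ and
\begin{equation}\label{eq:gauge}
\ba(\y):=\alpha(\y)\,\y^\perp\,,\qquad\alpha(\y):=\int_0^1s\,B(\x+h^{1/2}s\y)\,ds\,.
\end{equation}
Since $\curl\ba=2\alpha+\y\cdot\nabla\alpha=B(\x+h^{1/2}\y)$, the fields $\ba(\y)$ and $h^{-1/2}\A(\x+h^{1/2}\y)$ differ by a gradient on all of $\R^2$. Hence, whatever the topology of $\Omega$, a change of variables and a gauge transformation turn $h^{-1}L_h$ into the Dirichlet operator
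$$
H:=(-i\nabla-\ba)^2\qquad\text{in }L^2(U)\,.
$$
They turn $\Phi_j$ into a normalized eigenfunction $u_j$ with $|u_j(0)|^2=h|\Phi_j(\x)|^2$. Therefore
\begin{equation}\label{eq:K}
K_h(\x,z)=\sum_je^{-z\lambda_j}|u_j(0)|^2\,.
\end{equation}

\subsection{The Feynman--Kac--It\^o formula}

We use this formula in the following form \cite[Section 6]{BHL}. Let $U\ni0$ be any open subset of $\R^2$, let $\ba\in C^1(\R^2,\R^2)$, and let $H$ be the Dirichlet realization of $(-i\nabla-\ba)^2$ in $L^2(U)$. Then for $\beta>0$ the operator $e^{-\beta H}$ has an integral kernel which is continuous on $U\times U$, and
\begin{equation}\label{eq:fki}
e^{-\beta H}(0,0)=\frac1{4\pi\beta}\,\mathbb E\left[e^{-iS(\ba)}\,\mathbf 1_{\{\omega\subset U\}}\right],\qquad
S(\ba):=\int_0^{2\beta}\ba(\omega)\cdot d\omega+\frac12\int_0^{2\beta}\Div\ba(\omega(s))\,ds\,.
\end{equation}
Here $\omega:[0,2\beta]\to\R^2$ is the standard Brownian bridge from $0$ to $0$, and $\omega\subset U$ means that it stays in $U$.

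By \eqref{eq:K} and Mercer's theorem, $K_h(\x,\beta)=e^{-\beta H}(0,0)$. In particular we have the diamagnetic bound
\begin{equation}\label{eq:dia}
|K_h(\x,z)|\le K_h(\x,\Re z)\le(4\pi\,\Re z)^{-1}\,.
\end{equation}

\subsection{From exponentials to Schwartz functions}

\begin{lemma}\label{lem:laplace}
Given $f\in\mathcal S(\R)$ and an integer $N\ge1$, there is a function $w$ on $\C_+$ with $wM^N\in L^1(\C_+)$ and with the following property. If $\mu$ is a positive measure on $[0,\infty)$ with $\int e^{-\beta\lambda}d\mu(\lambda)\le(4\pi\beta)^{-1}$ for all $\beta>0$, then $\int|f|\,d\mu\le\|wM\|_{L^1}$ and
$$
\int f\,d\mu=\int_{\C_+}w(z)\left(\int e^{-z\lambda}\,d\mu(\lambda)\right)d\beta\,d\eta\,,\qquad z=\beta+i\eta\,.
$$
\end{lemma}

\begin{proof}
Write $(1+\lambda)^{N+1}f(\lambda)=\int_\R\varphi(\eta)e^{-i\eta\lambda}d\eta$ with $\varphi\in\mathcal S(\R)$, and set $w(\beta+i\eta):=\beta^Ne^{-\beta}\varphi(\eta)/N!$. Then $wM^N$ is integrable. For $\lambda\ge0$ we have $\int_0^\infty\beta^Ne^{-\beta(1+\lambda)}d\beta=N!\,(1+\lambda)^{-N-1}$, and so $f(\lambda)=\int_{\C_+}w(z)e^{-z\lambda}\,d\beta\,d\eta$. Now apply Fubini's theorem.
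\end{proof}

By \eqref{eq:dia} the lemma applies to $\mu=h\sum_j|\Phi_j(\x)|^2\delta_{\lambda_j}$. Thus $\rho_h(\cdot,|f|)$ is bounded, $f(h^{-1}L_h)$ is trace class, and
\begin{equation}\label{eq:trace}
h\Tr f(h^{-1}L_h)=\int_\Omega\rho_h(\x,f)\,d\x\,.
\end{equation}

\section{Local asymptotics in the interior}\label{sec:bulk}

In this section we compare $K_h(\x,z)$ with its value for the constant field $B(\x)$ on the whole plane. The error is measured by the rescaled distance
$$
\ell:=h^{-1/2}\dist(\x,\partial\Omega)=\dist(0,\partial U)\,.
$$
We write $X\lesssim Y$ if $X\le CM(z)^NY$ with $C$ and $N$ depending only on $\Omega$ and $B$.

\begin{proposition}\label{prop:bulk}
For all $\x\in\Omega$, $h\in(0,1]$ and $z\in\C_+$,
$$
\left|K_h(\x,z)-\frac{B(\x)}{4\pi\sinh(B(\x)z)}\right|\lesssim(1+\ell)^{-2}\,.
$$
\end{proposition}

We first record the consequence that will be used in Section \ref{sec:proof}.

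\begin{corollary}\label{cor:bulk}
Given $f\in\mathcal S(\R)$, there is a constant $C$ such that for all $\x\in\Omega$ and $h\in(0,1]$,
$$
\left|\rho_h(\x,f)-\rho^{\rm bulk}(B(\x),f)\right|\le C(1+\ell)^{-2}\,.
$$
\end{corollary}

\begin{proof}
The measure $\frac b{2\pi}\sum_k\delta_{(2k-1)b}$ has Laplace transform $b/(4\pi\sinh bz)$, so Lemma \ref{lem:laplace} applies to it as well. Choose $w$ for the exponent $N$ of Proposition \ref{prop:bulk}, and integrate that estimate against $|w|$.
\end{proof}

The proof of the proposition uses Mehler's function
$$
g_z(\y):=\frac b{4\pi\sinh bz}\exp\Big(-\frac b4\coth(bz)\,|\y|^2\Big)\,,\qquad b:=B(\x)\,.
$$
Direct computation gives
\begin{equation}\label{eq:mehler}
\Big(\partial_z-\Delta+\frac{b^2}4|\y|^2\Big)g_z=0\,,\qquad\int_{\R^2}g_z\,d\y=\frac1{\cosh bz}\,.
\end{equation}
Below, $\|\cdot\|$ denotes the $L^2$ norm.

\begin{lemma}\label{lem:gauss}
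For $z\in\C_+$, $\tau\in(0,1]$ and $0\le n\le4$,
$$
\big\||\y|^ng_{\tau z}\big\|\lesssim\tau^{(n-1)/2}\,,\qquad|\nabla g_{\tau z}(\y)|\lesssim\tau^{-1}|\y|\,|g_{\tau z}(\y)|\,.
$$
Moreover, $\int\varphi\,g_{\tau z}\,d\y\to\varphi(0)$ as $\tau\to0$ for every bounded continuous $\varphi$.
\end{lemma}

\begin{proof}
For $\zeta\in\C_+$ one has
$$
|\sinh\zeta|\ge\Re\zeta\,,\qquad\Re\coth\zeta\ge\Re\frac1\zeta\,,\qquad|\coth\zeta|\le\coth\Re\zeta\le1+\frac1{\Re\zeta}\,.
$$
The middle inequality holds because every term of $\coth\zeta=\lim_{J\to\infty}\sum_{|j|\le J}(\zeta-i\pi j)^{-1}$ has positive real part. Take $\zeta=b\tau z$. The last inequality gives the gradient bound. Since $\Re(1/z)\ge M(z)^{-3}$, the first two give
$$
|g_{\tau z}(\y)|\le\frac{M(z)}{4\pi\tau}\exp\Big(-\frac{|\y|^2}{4\tau M(z)^3}\Big)\,.
$$
This yields the norm bounds. Together with \eqref{eq:mehler} it also shows that $g_{\tau z}$ is an approximate identity as $\tau\to0$.
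\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bulk}]
We have to estimate $K_h(\x,z)-g_z(0)$. Both terms are bounded by $(4\pi\,\Re z)^{-1}$, so we may assume that $\ell\ge1$.

\medskip
\emph{Step 1. An approximate solution of the heat equation.}
Fix a smooth radial function $0\le\chi_0\le1$, compactly supported in the open unit disk and equal to $1$ for $|\y|\le1/2$. Put
$$
\chi(\y):=\chi_0(\y/\ell)\,,\qquad v_z:=\chi g_z\in C_0^\infty(U)\,,\qquad r_z:=(\partial_z+H)v_z\,.
$$
We have $H=-\Delta+2i\ba\cdot\nabla+i\Div\ba+|\ba|^2$. Since $v_z$ is radial, $\ba\cdot\nabla v_z=0$. Hence \eqref{eq:mehler} gives $r_z=Vv_z+q_z$, where
$$
V:=\big(\alpha^2-b^2/4\big)|\y|^2+i\,\y^\perp\cdot\nabla\alpha\,,\qquad q_z:=-2\nabla\chi\cdot\nabla g_z-g_z\Delta\chi\,.
$$
Note that $\alpha(0)=b/2$ and $h^{1/2}\le\ell^{-1}\operatorname{diam}\Omega$. By \eqref{eq:gauge}, the derivatives of order $n\le2$ of $\alpha$ and of $\alpha^2$ are therefore bounded on $\R^2$ by $C\ell^{-n}$. Taylor's formula gives
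$$
|V(\y)|\le C\ell^{-1}(|\y|+|\y|^3)\,,\qquad|V_{\rm ev}(\y)|\le C\ell^{-2}(|\y|^2+|\y|^4)\,,
$$
where $V_{\rm ev}(\y):=\frac12(V(\y)+V(-\y))$. The derivatives of $\chi$ vanish for $|\y|<\ell/2$, so $|\nabla\chi|\le C\ell^{-3}|\y|^2$ and $|\Delta\chi|\le C\ell^{-3}|\y|$. By Lemma \ref{lem:gauss}, uniformly in $\tau\in(0,1]$,
$$
\|q_{\tau z}\|\lesssim\ell^{-3}\big\|(\tau^{-1}|\y|^3+|\y|)g_{\tau z}\big\|\lesssim\ell^{-3}\,,
$$
and then, by the same lemma,
\begin{equation}\label{eq:r}
\|r_{\tau z}\|\lesssim\ell^{-1}\,,\qquad\|V_{\rm ev}v_{\tau z}+q_{\tau z}\|\lesssim\ell^{-2}\,.
\end{equation}

\medskip
\emph{Step 2. Duhamel's formula.}
The exact solution is $p_z:=\sum_je^{-z\lambda_j}\overline{u_j(0)}\,u_j$. By \eqref{eq:K} and \eqref{eq:dia} it satisfies $\|p_z\|^2\le(8\pi\,\Re z)^{-1}$.

The function $\tau\mapsto e^{-(1-\tau)z\lambda_j}\langle u_j,v_{\tau z}\rangle$ has derivative $ze^{-(1-\tau)z\lambda_j}\langle u_j,r_{\tau z}\rangle$, and its limit at $\tau=0$ is given by Lemma \ref{lem:gauss} with $\varphi=\chi\overline{u_j}$. Thus
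\begin{equation}\label{eq:duhamel}
\langle u_j,v_z\rangle-e^{-z\lambda_j}\overline{u_j(0)}=z\int_0^1e^{-(1-\tau)z\lambda_j}\langle u_j,r_{\tau z}\rangle\,d\tau\,.
\end{equation}
In other words, $v_z-p_z=z\int_0^1e^{-(1-\tau)zH}r_{\tau z}\,d\tau$. We apply this at each point of the segment $(0,z]$. Since the semigroup is contractive, \eqref{eq:r} gives
\begin{equation}\label{eq:first}
\sup_{0<\tau\le1}\|v_{\tau z}-p_{\tau z}\|\le|z|\sup_{0<\tau\le1}\|r_{\tau z}\|\lesssim\ell^{-1}\,.
\end{equation}

\medskip
\emph{Step 3. The value at the origin.}
The eigenfunction expansion of $v_z$ converges in the graph norm of $H$, hence in $H^2_{\rm loc}(U)$, and hence at the point $0$. Multiplying \eqref{eq:duhamel} by $u_j(0)$ and summing over $j$, we obtain
\begin{equation}\label{eq:origin}
g_z(0)-K_h(\x,z)=z\int_0^1\langle p_\zeta,r_{\tau z}\rangle\,d\tau\,,\qquad\zeta:=(1-\tau)\overline z\,.
\end{equation}
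The exchange of sum and integral is justified by the Schwarz inequality, since $\|p_\zeta\|\,\|r_{\tau z}\|\lesssim(1-\tau)^{-1/2}$.

Now write $p_\zeta=v_\zeta+(p_\zeta-v_\zeta)$. The functions $v_\zeta$ and $v_{\tau z}$ are even, so the odd part of $V$ does not contribute to $\langle v_\zeta,r_{\tau z}\rangle$. Using Lemma \ref{lem:gauss}, \eqref{eq:r}, and \eqref{eq:first} for $\overline z$, we find
$$
|\langle p_\zeta,r_{\tau z}\rangle|\le\|v_\zeta\|\,\|V_{\rm ev}v_{\tau z}+q_{\tau z}\|+\|p_\zeta-v_\zeta\|\,\|r_{\tau z}\|\lesssim(1-\tau)^{-1/2}\ell^{-2}\,.
$$
Inserting this in \eqref{eq:origin} proves the proposition.
\end{proof}

\section{Local asymptotics near the boundary}\label{sec:bdry}

We now keep $\ell$ fixed and let $h\to0$. Being connected, $\Omega$ lies on one side of each of its boundary curves. We denote the inward unit normal by $\nu$.

\begin{proposition}\label{prop:bdry}
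Let $\x_0\in\partial\Omega$, $b:=B(\x_0)$, $\ell>0$ and $\x_h:=\x_0+h^{1/2}\ell\,\nu(\x_0)$. Then for every $f\in\mathcal S(\R)$,
\begin{equation}\label{eq:bdry}
\lim_{h\to0}\rho_h(\x_h,f)=\frac b{2\pi}\sum_{k=1}^\infty\int_\R f(be_k(\xi))\,\psi_k(\sqrt b\,\ell,\xi)^2\,d\xi\,,
\end{equation}
and the right side converges absolutely.
\end{proposition}

\begin{proof}
\emph{Step 1. Convergence of the heat kernel.}
Rotate the coordinates so that $\nu(\x_0)=(0,1)$, and let $U_h$ and $\ba_h$ be the set and the potential attached to $\x_h$ in Section \ref{sec:heat}. Fix $\beta>0$. We pass to the limit in the two factors under the expectation in \eqref{eq:fki}.

By \eqref{eq:gauge}, $|\ba_h(\y)|\le C|\y|$ and $\ba_h\to\ba_0:=\frac b2\y^\perp$ in $C^1_{\rm loc}(\R^2)$. The Brownian bridge is a continuous semimartingale on $[0,2\beta]$. Hence $S(\ba_h)\to S(\ba_0)$ in probability, by dominated convergence for stochastic integrals \cite[Chapter IV, \S2]{RY}.

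Near the origin, $\Omega-\x_0$ is the region above the graph of a function $\gamma$ with $\gamma(0)=\gamma'(0)=0$. So in any fixed disk, and for small $h$, the set $U_h$ is given by $y_2>-\ell+h^{-1/2}\gamma(h^{1/2}y_1)$, and the last term tends to zero uniformly. Put $U_0:=\{y_2>-\ell\}$. Then $\mathbf 1_{\{\omega\subset U_h\}}\to\mathbf 1_{\{\omega\subset U_0\}}$ for every path with $\min\omega_2\ne-\ell$. This covers almost all paths, since $\mathbb P(\min\omega_2\le-s)=e^{-s^2/\beta}$ is continuous in $s>0$.

Let $H_0$ be the Dirichlet realization of $(-i\nabla-\ba_0)^2$ in $L^2(U_0)$. Bounded convergence in \eqref{eq:fki} now gives
$$
K_h(\x_h,\beta)\to e^{-\beta H_0}(0,0)\,.
$$

\medskip
\emph{Step 2. The half-plane.}
After a translation and a change of gauge, $H_0$ becomes $(-i\partial_1+by_2)^2-\partial_2^2$ on $\{y_2>0\}$, and the origin becomes $(0,\ell)$. A Fourier transform in $y_1$, with dual variable $\sqrt b\,\xi$, and the substitution $t=\sqrt b\,y_2$ reduce this operator to the family $bT_\xi$. Its heat kernel is therefore
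$$
\frac b{2\pi}\int_\R e^{i\sqrt b\,\xi(y_1-y_1')}\,e^{-\beta bT_\xi}(\sqrt b\,y_2,\sqrt b\,y_2')\,d\xi\,.
$$
This expression is continuous in $(\y,\y')$. Indeed, by domain monotonicity $e^{-\beta bT_\xi}(t,t')$ is bounded by the heat kernel of the harmonic oscillator on $\R$ at $(t+\xi,t'+\xi)$, which has Gaussian decay in $\xi$, locally uniformly in $t,t'$. We may thus set $\y=\y'=(0,\ell)$ and get
$$
e^{-\beta H_0}(0,0)=\frac b{2\pi}\sum_{k=1}^\infty\int_\R e^{-\beta be_k(\xi)}\,\psi_k(\sqrt b\,\ell,\xi)^2\,d\xi\,.
$$

\medskip
\emph{Step 3. General $f$.}
The right side of \eqref{eq:bdry} has the form $\int f\,d\mu$ with a positive measure $\mu$ on $[0,\infty)$. We have shown that $K_h(\x_h,z)\to\int e^{-z\lambda}d\mu(\lambda)$ for real $z>0$. By \eqref{eq:dia}, $\mu$ satisfies the hypothesis of Lemma \ref{lem:laplace}, and the holomorphic functions $K_h(\x_h,\cdot)$ are bounded by $M$. Vitali's theorem extends the convergence to all $z\in\C_+$. Lemma \ref{lem:laplace} with $N=1$ and dominated convergence then give \eqref{eq:bdry}.
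\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R_h(\x):=\rho_h(\x,f)-\rho^{\rm bulk}(B(\x),f)$. In view of \eqref{eq:c0} and \eqref{eq:trace}, we must show that
$$
h^{-1/2}\int_\Omega R_h(\x)\,d\x\to C_1(f)\,.
$$
Since $\partial\Omega$ is $C^2$, there is a $d>0$ such that $(\x_0,s)\mapsto\x_0+s\nu(\x_0)$ is a $C^1$ diffeomorphism from $\partial\Omega\times(0,d)$ onto $\{\x\in\Omega:\dist(\x,\partial\Omega)<d\}$. In these coordinates $s$ is the distance to the boundary, and the Jacobian is $1-s\kappa(\x_0)$, where $\kappa$ is the curvature. On the rest of $\Omega$ we have $R_h=O(h)$ by Corollary \ref{cor:bulk}. The substitution $s=h^{1/2}\ell$ gives
$$
h^{-1/2}\int_\Omega R_h\,d\x=\int_{\partial\Omega}\int_0^{h^{-1/2}d}R_h\big(\x_0+h^{1/2}\ell\,\nu(\x_0)\big)\big(1-h^{1/2}\ell\,\kappa(\x_0)\big)\,d\ell\,d\sigma(\x_0)+O(h^{1/2})\,.
$$
By Corollary \ref{cor:bulk} the integrand is bounded by $C(1+\ell)^{-2}$. By Proposition \ref{prop:bdry} and the continuity of $\rho^{\rm bulk}(\cdot,f)$ on $(0,\infty)$, it converges pointwise to $\frac b{2\pi}\sum_km_k(\sqrt b\,\ell,b,f)$, where $b=B(\x_0)$. Dominated convergence and the substitution $t=\sqrt b\,\ell$ yield
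$$
\lim_{h\to0}h^{-1/2}\int_\Omega R_h\,d\x=\frac1{2\pi}\int_{\partial\Omega}\sqrt{B(\x_0)}\int_0^\infty\sum_{k=1}^\infty m_k(t,B(\x_0),f)\,dt\,d\sigma(\x_0)\,.
$$
Lemma \ref{lem:model} allows us to move the sum in front of both integrals, and the result is $C_1(f)$. \qed

\appendix

\section{The one-dimensional model operator}\label{app}

We prove Lemma \ref{lem:model}. The comparison with Hermite functions and the quasimodes are those of \cite[Appendix A]{CFFH}. For our purpose a crude $L^2$ bound can replace the Agmon and pointwise estimates used there.

Let $\phi_k$ be a real normalized eigenfunction of $-d^2/dt^2+t^2$ in $L^2(\R)$ with eigenvalue $2k-1$, and write $\varphi_k:=\phi_k(\cdot+\xi)$. The function $F(\lambda):=f(b\lambda)$ satisfies $|F(\lambda)|+|F'(\lambda)|\le C(1+\lambda)^{-3}$ for $\lambda\ge0$, uniformly in $b\in I$. Since $\int_\R\phi_k(t+\xi)^2\,d\xi=1$, we have
$$
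\int_0^\infty|m_k(t,b,f)|\,dt\le\int_\R D_k(\xi)\,d\xi\,,\qquad
D_k(\xi):=\big\|F(e_k(\xi))\psi_k(\cdot,\xi)^2-F(2k-1)\varphi_k^2\big\|_{L^1(\R_+)}\,.
$$
We split the integral at $\xi=-Rk$, where the absolute constant $R\ge2$ is chosen in Step 2.

\medskip
\emph{Step 1. The region $\xi\ge-Rk$.}
The min-max principle gives $e_k(\xi)\ge2k-1$ and $e_k(\xi)\ge\xi_+^2$ for all $\xi$, where $\xi_+:=\max\{\xi,0\}$. Hence $1+e_k(\xi)\ge k+\xi_+$. Estimating the two terms of $D_k$ separately, and using $\int|t|\phi_k^2\,dt\le\sqrt{2k-1}$, we get
$$
\int_{-Rk}^\infty D_k(\xi)\,d\xi\le C\int_{-Rk}^\infty\frac{d\xi}{(k+\xi_+)^3}+\frac C{k^3}\int_\R(Rk+|t|)\,\phi_k(t)^2\,dt\le Ck^{-2}\,.
$$

\medskip
\emph{Step 2. The region $\xi<-Rk$.}
Functions on $\R_+$ are extended by zero, and norms are taken over $\R$. Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $1\le j\le k$, the function $\theta\varphi_j$ lies in the domain of $T_\xi$. The two functions
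$$
(1-\theta)\varphi_j\qquad\text{and}\qquad\big(T_\xi-(2j-1)\big)\theta\varphi_j=-2\theta'\varphi_j'-\theta''\varphi_j
$$
are supported in $\{t\le1\}$, where $|t+\xi|\ge|\xi|/2$. Writing $t$ and $d/dt$ in terms of creation and annihilation operators, one sees that $\|t^2\phi_j\|+\|t^2\phi_j'\|\le Cj^{3/2}$. So both functions have norm at most
$$
\delta:=c\,k^{3/2}\xi^{-2}
$$
with an absolute constant $c$. We choose $R$ so large that $\delta\le1/4$ whenever $\xi<-Rk$.

By the spectral theorem, $T_\xi$ has an eigenvalue within distance $2\delta\le1/2$ of each of the numbers $1,3,\dots,2k-1$. Since $e_{k+1}(\xi)\ge2k+1$, these $k$ eigenvalues are $e_1(\xi),\dots,e_k(\xi)$. Thus
$$
|e_k(\xi)-(2k-1)|\le2\delta\,,
$$
and all other eigenvalues are at distance at least $1$ from $2k-1$. The component of $\theta\varphi_k$ orthogonal to $\psi_k=\psi_k(\cdot,\xi)$ therefore has norm at most $\delta$. Hence the unit vector $\varphi_k$ is within $2\delta$ of the line spanned by $\psi_k$, and so within $4\delta$ of $\psi_k$ or of $-\psi_k$. By the Schwarz inequality, $\|\psi_k^2-\varphi_k^2\|_{L^1}\le8\delta$. It follows that
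$$
D_k(\xi)\le|F(e_k(\xi))-F(2k-1)|+8\delta\,|F(2k-1)|\le Ck^{-3/2}\xi^{-2}\,.
$$
The integral of this bound over $\xi<-Rk$ is at most $Ck^{-5/2}$. Together with Step 1, this proves Lemma \ref{lem:model}. \qed

\begin{thebibliography}{99}

\bibitem{BHL} K.~Broderix, D.~Hundertmark and H.~Leschke.
\newblock Continuity properties of Schr\"odinger semigroups with magnetic fields.
\newblock Rev. Math. Phys. 12 (2000), 181--225.

\bibitem{CFFH} H.D.~Cornean, S.~Fournais, R.L.~Frank and B.~Helffer.
\newblock Sharp trace asymptotics for a class of $2D$-magnetic operators.
\newblock Ann. Inst. Fourier 63 (2013), 2457--2513. Numbering refers to arXiv:1108.0777.

\bibitem{DOS} X.T.~Duong, E.M.~Ouhabaz and A.~Sikora.
\newblock Plancherel-type estimates and sharp spectral multipliers.
\newblock J. Funct. Anal. 196 (2002), 443--485.

\bibitem{FL} R.L.~Frank and S.~Larson.
\newblock Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains.
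\newblock arXiv:2407.11808.

\bibitem{Ka} M.~Kac.
\newblock Can one hear the shape of a drum?
\newblock Amer. Math. Monthly 73 (1966), no. 4, part II, 1--23.

\bibitem{Ko} Yu.A.~Kordyukov.
\newblock Semiclassical asymptotic expansions for functions of the Bochner--Schr\"odinger operator.
\newblock arXiv:2205.09011.

\bibitem{Ku} H.~Kunz.
\newblock Surface orbital magnetism.
\newblock J. Stat. Phys. 76 (1994), 183--207.

\bibitem{MMP} N.~Macris, Ph.A.~Martin and J.V.~Pul\'e.
\newblock Large volume asymptotics of Brownian integrals and orbital magnetism.
\newblock Ann. Inst. H. Poincar\'e Phys. Th\'eor. 66 (1997), no. 2, 147--183.

\bibitem{RY} D.~Revuz and M.~Yor.
\newblock {\it Continuous martingales and Brownian motion.}
\newblock Third edition, Springer, 1999.

\end{thebibliography}
\end{document}
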